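\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}

\title[A short proof of universality for kernel matrices]{The spectrum of random kernel matrices: a short proof of universality for varying kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 15B52}

\begin{document}

\begin{abstract}
We study the matrices with off-diagonal entries $f(X_i^TX_j,p)$, where $X_1,\dots,X_n\in\R^p$ have iid coordinates and $p$ is proportional to $n$. For Gaussian vectors, Cheng--Singer \cite{CS} found a cubic equation for the limiting spectral distribution. Do--Vu \cite{DV} extended it to general distributions by comparison with the Gaussian case. We give a short direct proof of the Do--Vu theorem. After solving Stein's equation for the kernel, we remove one coordinate from all the vectors and read the cubic equation off a three-term resolvent identity. Neither the Gaussian case nor the Mar\v{c}enko--Pastur law is used.
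\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\dots,X_n$ be random vectors in $\R^p$ whose coordinates $X_{il}$ are independent copies of a random variable $Z$. The law of $Z$ may depend on $p$, subject to
\begin{equation}\label{e.moments}
\E Z=0,\qquad \E Z^2=1/p,\qquad \E|Z|^q\le C_q\,p^{-q/2}\quad\text{for every } q>0 .
\end{equation}
A real function $f(x,p)$ generates the \emph{random kernel matrix}
\begin{equation}\label{e.A}
A_{ij}=\begin{cases} f(X_i^TX_j,p), & i\ne j,\\ 0,& i=j.\end{cases}
\end{equation}
The problem is to find the weak limit of its empirical spectral distribution $\rho_A=n^{-1}\sum_i\delta_{\lambda_i(A)}$ as $n\to\infty$ and $p/n\to\gamma\in(0,\infty)$.

When $f$ is smooth and does not depend on $p$, El Karoui \cite{EK} showed that the limit is an affine image of the Mar\v{c}enko--Pastur law \cite{MP}. Cheng and Singer \cite{CS} found a new family of limits by letting $f$ vary with $p$. They worked with Gaussian and spherical vectors and asked whether these limits are universal. The main theorem of Do and Vu \cite[Theorem 3]{DV} says that they are.

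This paper gives a simpler proof of that theorem, restated below as Theorem~\ref{t.main}. The separate results of \cite{DV} on $p$-independent kernels are not discussed here.

\subsection{Previous proofs}

The original proof has two parts. The Gaussian case \cite{CS} is obtained by deleting one sample $X_n$. The Schur complement is then a quadratic form in the dependent variables $f(X_j^TX_n,p)$, which is evaluated using rotation invariance and estimates for orthogonal polynomials. The general case \cite{DV} is reduced to the Gaussian one by $np$ Lindeberg swaps, each controlled to precision $o(n^{-2})$.

Fan and Montanari \cite{FM} identified the limit as a free convolution and studied the spectral norm by the moment method. They suggested that their combinatorial estimates would also give another proof of the Cheng--Singer theorem. Speicher and Wendel \cite{SW} computed the limit for polynomial kernels through cumulant expansions, assuming orthogonal invariance. Lu and Yau \cite{LY} treated spherical and Gaussian vectors with $n\asymp p^\ell$.

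The closest direct treatment of non-Gaussian vectors is due to Dubova, Lu, McKenna and Yau \cite{DLMY}. They replace $A$ by a generalized covariance matrix of tensor features, embed it in a larger block matrix, and derive two self-consistent equations with the help of Ward-type inequalities. Their method covers all polynomial regimes and gives rates of convergence, neither of which is attempted here.

\subsection{The $p$-dependent setting}

Let $\mu_p$ be the law of $\xi_p=\sqrt p\,X_1^TX_2$, and let $P_{0,p}=1$, $P_{1,p}=x$, $P_{2,p},\dots$ be its orthonormal polynomials. (There are finitely many if $\mu_p$ has finite support.) Put
$$k(x,p)=\sqrt p\,f(x/\sqrt p,p),\qquad a_{i,p}=\E\big[k(\xi_p,p)P_{i,p}(\xi_p)\big].$$
As in \cite{DV}, call $f$ \emph{admissible} if $k(\cdot,p)\in L^2(\mu_p)$ and the following hold.
\begin{itemize}
\item[(i)] For every $\epsilon>0$ there is $L$ such that, for all large $p$,
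$$\Big\|k(\cdot,p)-\sum_{i\le L}a_{i,p}P_{i,p}\Big\|_{L^2(\mu_p)}^2=\sum_{i>L}a_{i,p}^2\le\epsilon .$$
\item[(ii)] The sums $\sum_{i\ge1}a_{i,p}^2$ converge to a finite limit $\nu$.
\item[(iii)] The coefficients $a_{1,p}$ converge to a real number $a$.
\end{itemize}
The Stieltjes transform of a probability measure $\rho$ is $m(z)=\int(x-z)^{-1}d\rho(x)$, for $\im z>0$.

\begin{theorem}\label{t.main}
Assume \eqref{e.moments}, let $f$ be admissible, and put $c_p=a_{0,p}/\sqrt p$. Almost surely, the empirical spectral distribution of $A+c_pI$ converges weakly to a deterministic probability measure whose Stieltjes transform satisfies
\begin{equation}\label{e.cubic}
-\frac1{m(z)}=z+a\Big(1-\frac1{1+\frac a\gamma m(z)}\Big)+\frac{\nu-a^2}{\gamma}\,m(z).
\end{equation}
In particular, $\rho_A$ has this limit if $c_p\to0$.
\end{theorem}

\begin{remark}
Cheng and Singer assume $a_{0,p}=0$. The statement in \cite{DV} omits the centering, but it is needed: $f\equiv1$ is admissible with $a=\nu=0$, and $\rho_A\to\delta_{-1}$, whereas \eqref{e.cubic} describes $\delta_0$. Theorem~\ref{t.main} covers every admissible $f$, and it shows that no shift is needed exactly when $c_p\to0$.
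\end{remark}

\section{The general ideas}

Write $m_A(z)=n^{-1}\Tr(A-z)^{-1}$, and let $N$ be a standard Gaussian variable. Define
\begin{equation}\label{e.Phi}
\Phi_\nu(z,m)=\Big(1+\frac{am}\gamma\Big)\Big(1+zm+\frac{\nu m^2}\gamma\Big)-\frac{a^3m^3}{\gamma^2}.
\end{equation}
This polynomial does not vanish when $m=0$ or $1+am/\gamma=0$. Dividing by $m(1+am/\gamma)$ therefore shows that $\Phi_\nu(z,m)=0$ is equivalent to \eqref{e.cubic}. A routine approximation reduces Theorem~\ref{t.main} to the following statement.

\begin{proposition}\label{p.poly}
Assume \eqref{e.moments}. Let $k(x,p)=k(x)$ be a fixed polynomial with $\E k(N)=0$, $\E[Nk(N)]=a$ and $\E[k(N)^2]=\nu$. Then $\Phi_\nu(z,\E m_A(z))\to0$ whenever $\im z>0$.
\end{proposition}

To prove it we remove a coordinate and keep all the samples. Let $u\in\R^n$ list the last coordinates of $X_1,\dots,X_n$, and let $G=(A-z)^{-1}$. Solving Stein's equation $k=x\psi-\psi'$ lets us write $A$, up to a negligible error, as a sum of $p$ matrices, one for each coordinate. The last of them, $M_\psi$, has mean zero in $u$. By symmetry,
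$$1+z\,\E m_A=n^{-1}\E\Tr(AG)\approx\gamma\,\E\Tr(M_\psi G).$$
We now expand $G$ in the change $\Delta$ that $u$ makes to $A$. The term of order zero has mean zero. The term of order one is a covariance, and it produces $\nu$. In the remainder, both $M_\psi$ and $\Delta$ can be replaced by the rank one matrix $auu^T$. The only quadratic form whose concentration is needed is a form in the independent variables $u_i$.

The ingredients have the following sources.
\begin{itemize}
\item The reduction to polynomial kernels and to $\E m_A$ follows \cite{CS,DV}.
\item Stein's equation, and its use with sums omitting one term, come from \cite{Stein}. Lemma~\ref{l.stein} below is a one-step relative of the approximation of Hermite polynomials by multilinear sums used in \cite{FM,DLMY}.
\item For linear $k$, the argument is essentially the classical removal of a rank one summand \cite{MP,SB}. Splitting off one direction is also central to \cite{CS}, where the direction is that of the deleted Gaussian sample.
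\item Lemma~\ref{l.rankone} is the four-cycle test for quasirandomness \cite{CGW}. A fourth moment bound for the norm also appears in \cite{CS}.
\item The different roles of $\nu$ and $a$ match the formulas for the free cumulants of the limit in \cite{FM,SW}.
\end{itemize}
What appears to be new is the use of Stein's equation to split the factor $A$ in $\Tr(AG)$. This makes both the Schur complement and the comparison with Gaussian vectors unnecessary.

Throughout, $v=\im z>0$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\one$ for the all-ones vector. Implicit constants may depend on $z$, $\gamma$, the $C_q$ and any fixed polynomials involved.

\section{The $p$-dependent setting}

\subsection{Some standard estimates}\label{s.standard}

For real symmetric $n\times n$ matrices $H,H'$ one has $\|(H-z)^{-1}\|\le1/v$ and
$$(H-z)^{-1}-(H'-z)^{-1}=-(H'-z)^{-1}(H-H')(H-z)^{-1}.$$
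The modulus of a trace is at most the rank times the operator norm, and at most $\sqrt n$ times the Frobenius norm. Hence
\begin{equation}\label{e.perturb}
|m_H-m_{H'}|\le\min\Big(\frac{2\rank(H-H')}{nv},\ \frac{\|H-H'\|_F}{\sqrt n\,v^2}\Big).
\end{equation}
McDiarmid's inequality \cite{McD} states that $\P(|F-\E F|>t)\le2e^{-2t^2/(nb^2)}$ if $F$ is a real function of $n$ independent variables, each of which can change it by at most $b$. Changing one $X_i$ alters $A$ by a matrix of rank at most $2$. Treating real and imaginary parts separately, we get for any $f$
\begin{equation}\label{e.conc}
\P(|m_A-\E m_A|>t)\le4e^{-nv^2t^2/16}.
\end{equation}

For a random variable $Y$, write $Y=O_*(\delta)$ if $\|Y\|_{L^q}=O(\delta)$ for every fixed $q<\infty$, uniformly in any matrix or coordinate indices. Define $o_*(\delta)$ in the same way. We use the following rules.
\begin{itemize}
\item By H\"older's inequality these symbols multiply as usual, and an $O_*(1)$ variable that tends to $0$ in probability is $o_*(1)$.
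\item An $n\times n$ matrix with entries $O_*(\delta)$ has Frobenius norm $O_*(n\delta)$.
\item A sum of at most $p$ independent centered $O_*(\delta)$ variables is $O_*(\sqrt p\,\delta)$. This follows from the Marcinkiewicz--Zygmund inequality in the form $\|\sum Y_l\|_{L^q}^2\le C(q)\sum\|Y_l\|_{L^q}^2$ for $q\ge2$.
\end{itemize}

Set $u=(X_{1p},\dots,X_{np})^T$, and for $i\ne j$ put
$$\xi_{ij}=\sqrt p\,X_i^TX_j,\qquad \eta_{ij}=\xi_{ij}-\sqrt p\,u_iu_j .$$
Then $u$ is independent of the array $(\eta_{ij})$, and $\|u\|$, $\xi_{ij}$, $\eta_{ij}$ are all $O_*(1)$. The vector $(\eta_{12},\eta_{23},\eta_{34},\eta_{41})$ is a sum of $p-1$ iid centered vectors of size $O_*(p^{-1/2})$ and covariance $I_4/p$. Lyapunov's central limit theorem, applied to this vector and to $\xi_p$, gives
\begin{equation}\label{e.clt}
(\eta_{12},\eta_{23},\eta_{34},\eta_{41})\Rightarrow\mathcal N(0,I_4),\qquad \xi_p\Rightarrow N .
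\end{equation}
All moments converge as well, since the variables are $O_*(1)$.

\subsection{Proof of Theorem~\ref{t.main}}\label{s.main}

Assume Proposition~\ref{p.poly} for now. The matrix $A+c_pI$ differs by $c_p\one\one^T$ from the matrix generated by $f-c_p$. By \eqref{e.perturb}, we may therefore suppose that $a_{0,p}=0$.

The functions $\E m_A$ are holomorphic and bounded by $1/v$, so they form a normal family. Let $m$ be their limit along some subsequence. We first show that $\Phi_\nu(z,m(z))=0$ for each $z$.

Fix $0<\epsilon<1$, take $L\ge1$ as in (i), and put $k_L=\sum_{i=1}^La_{i,p}P_{i,p}$. By \eqref{e.clt}, the Gram matrix of $1,x,\dots,x^L$ in $L^2(\mu_p)$ converges to the Gaussian one, which is positive definite. The norms $\|k_L\|_{L^2(\mu_p)}$ are bounded by (ii), so the coefficients of $k_L$ in the monomial basis are bounded too. Along a further subsequence they converge to those of a polynomial $h$. Then $\|k_L-h\|_{L^2(\mu_p)}\to0$, and (i)--(iii) give
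$$\E h(N)=0,\qquad \E[Nh(N)]=a,\qquad \nu':=\E[h(N)^2]\in[\nu-\epsilon,\nu].$$
Let $A'$ be the matrix obtained by using $h$ in place of $k$. By (i),
$$\E\|A-A'\|_F^2\le\frac{n^2}p\,(\epsilon+o(1)),$$
so \eqref{e.perturb} gives $|\E m_A-\E m_{A'}|\le v^{-2}\sqrt{\epsilon/\gamma}+o(1)$. By Proposition~\ref{p.poly}, $\Phi_{\nu'}(z,\E m_{A'})\to0$. Since $\Phi$ is a polynomial in $m$ and $\nu$, it follows that $|\Phi_\nu(z,m(z))|\le C\sqrt\epsilon$, where $C$ depends only on $z,a,\nu,\gamma$. Now let $\epsilon\to0$.

Next we show that $m$ does not depend on the subsequence. As $v\to\infty$, uniformly over $|m_1|,|m_2|\le1/v$, definition \eqref{e.Phi} gives
\begin{align*}
\Phi_\nu(\mathrm iv,m_1)-\Phi_\nu(\mathrm iv,m_2)&=(m_1-m_2)\big(\mathrm iv+O(1)\big),\\
\Phi_\nu(\mathrm iv,m_1)&=1+\mathrm iv\,m_1+O(1/v),
\end{align*}
with constants depending only on $a,\nu,\gamma$. By the first line, any two subsequential limits agree at $\mathrm iv$ for large $v$, and hence everywhere. Thus $\E m_A\to m$. By the second line, $\mathrm iv\,m(\mathrm iv)\to-1$.

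By \eqref{e.conc} and the Borel--Cantelli lemma, almost surely $m_A\to m$ on a countable dense set. By equicontinuity the convergence holds on the whole upper half plane. The proof ends with the continuity theorem \cite{GH}: if the Stieltjes transforms of probability measures converge pointwise to a function $m$ with $\mathrm iv\,m(\mathrm iv)\to-1$ as $v\to\infty$, then the measures converge weakly to a probability measure with transform $m$. \qed

\subsection{Proof of Proposition~\ref{p.poly}: Removing one coordinate}\label{s.poly}

The map $\psi\mapsto x\psi-\psi'$ raises the degree of a polynomial by exactly one. Hence $k=x\psi-\psi'+c$ for some polynomial $\psi$ and some constant $c$. Gaussian integration by parts gives $\E[(k(N)-c)\phi(N)]=\E[\psi(N)\phi'(N)]$ for every polynomial $\phi$. Taking $\phi=1$ shows that $c=0$. Taking $\phi=x$ and $\phi=k$, and using $\E k'(N)=\E[Nk(N)]$, we obtain
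\begin{equation}\label{e.stein}
k=x\psi-\psi',\qquad \E\psi(N)=\E k'(N)=a,\qquad \E[\psi(N)k'(N)]=\nu .
\end{equation}

For a polynomial $\phi$, let $K_\phi$ and $M_\phi$ be the matrices with zero diagonal and entries
$$(K_\phi)_{ij}=\phi(\eta_{ij}),\qquad (M_\phi)_{ij}=u_iu_j\,\phi(\eta_{ij})\qquad(i\ne j).$$
Clearly $\|K_\phi\|_F=O_*(p)$ and $\|M_\phi\|_F=O_*(1)$. Recall that $G=(A-z)^{-1}$. The next two lemmas are proved in Section~\ref{s.lemmas}.

\begin{lemma}\label{l.stein}
$1+z\,\E m_A=\frac pn\,\E\Tr(M_\psi G)+o(1)$.
\end{lemma}

\begin{lemma}\label{l.rankone}
For every real polynomial $\phi$, with $\bar\phi=\E\phi(N)$,
$$\|M_\phi-\bar\phi\,uu^T\|=o_*(1),\qquad \|K_\phi-\bar\phi\,\one\one^T\|=o_*(p).$$
\end{lemma}

Let $A_0=p^{-1/2}K_k$, which is $A$ with $u$ set to zero, and put
$$R=(A_0-z)^{-1},\qquad \Delta=A-A_0,\qquad s=\gamma^{-1}\E m_A,\qquad w=\E[u^TGu].$$
The numbers $s$ and $w$ are bounded, and $R$ is symmetric and independent of $u$. Let $\E_u$ denote expectation over $u$ alone.

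Taylor's formula gives $\Delta_{ij}=u_iu_jk'(\eta_{ij})+O_*(p^{-3/2})$ for $i\ne j$. Therefore
\begin{equation}\label{e.taylor}
\|\Delta-M_{k'}\|_F=o_*(1),\qquad \|\Delta\|_F=O_*(1),
\end{equation}
and by Lemma~\ref{l.rankone} and \eqref{e.stein},
\begin{equation}\label{e.rankone}
\|\Delta-auu^T\|=o_*(1),\qquad \|M_\psi-auu^T\|=o_*(1).
\end{equation}
We also have
\begin{equation}\label{e.s}
p^{-1}\Tr R=s+o_*(1),\qquad u^TRu=s+o_*(1).
\end{equation}
The first relation follows from \eqref{e.perturb}, \eqref{e.taylor} and \eqref{e.conc}. For the second, the variables $u_i^2-1/p$ and $u_iu_j$ $(i<j)$ are pairwise orthogonal, so
$$\E_u|u^TRu-p^{-1}\Tr R|^2\le Cp^{-2}\|R\|_F^2=O(1/p).$$

Multiply the resolvent identity $G=R-R\Delta G$ by $u^T$ on the left and $u$ on the right. By \eqref{e.rankone} and \eqref{e.s}, $u^TGu=s-as\,u^TGu+o_*(1)$. Taking expectations,
\begin{equation}\label{e.first}
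(1+as)\,w=s+o(1).
\end{equation}
Using the same identity twice gives
\begin{equation}\label{e.three}
\Tr(M_\psi G)=\Tr(M_\psi R)-\Tr(M_\psi R\Delta R)+\Tr(M_\psi R\Delta R\Delta G).
\end{equation}

\medskip\noindent\underline{\emph{The first term}}: Its expectation is zero, because $\E_uM_\psi=0$.

\medskip\noindent\underline{\emph{The second term}}: By \eqref{e.taylor} and Cauchy--Schwarz, replacing $\Delta$ by $M_{k'}$ costs $o_*(1)$. For $i\ne j$ and $i'\ne j'$, the expectation $\E[u_iu_ju_{i'}u_{j'}]$ equals $p^{-2}$ if $\{i,j\}=\{i',j'\}$, and it vanishes otherwise. Hence
$$\E_u\Tr(M_\psi RM_{k'}R)=p^{-2}\sum_{i,j}(K_{\psi k'})_{ij}\,\big(R_{ii}R_{jj}+R_{ij}^2\big).$$
The terms with $R_{ij}^2$ contribute at most $p^{-2}v^{-1}\|K_{\psi k'}\|_F\|R\|_F=O_*(p^{-1/2})$ in modulus. The others sum to $p^{-2}d^TK_{\psi k'}d$, where $d=(R_{ii})_{i\le n}$ satisfies $\|d\|^2\le n/v^2$. By Lemma~\ref{l.rankone} and \eqref{e.stein}, this equals $\nu(p^{-1}\Tr R)^2+o_*(1)$. Thus \eqref{e.s} gives
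$$\E\Tr(M_\psi R\Delta R)=\nu s^2+o(1).$$

\medskip\noindent\underline{\emph{The third term}}: For any matrices $U,V,W$, the quantity $|\Tr(URVRWG)|$ is at most $v^{-3}$ times the operator norm of any one of $U,V,W$ times the Frobenius norms of the other two. The matrices $M_\psi$, $\Delta$ and $auu^T$ all have Frobenius norm $O_*(1)$. By \eqref{e.rankone}, we may therefore replace the three factors $M_\psi,\Delta,\Delta$ by $auu^T$, one at a time, at a cost of $o_*(1)$. The result is $a^3(u^TRu)^2\,u^TGu$, so \eqref{e.s} gives
$$\E\Tr(M_\psi R\Delta R\Delta G)=a^3s^2w+o(1).$$

\medskip
Inserting the three terms of \eqref{e.three} into Lemma~\ref{l.stein}, we find
$$1+z\,\E m_A+\gamma\nu s^2=\gamma a^3s^2w+o(1).$$
Multiply by $1+as$ and use \eqref{e.first}:
$$(1+as)\big(1+z\,\E m_A+\gamma\nu s^2\big)-\gamma a^3s^3=o(1).$$
Since $s=\E m_A/\gamma$, the left side is $\Phi_\nu(z,\E m_A)$. \qed

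\subsection{Proof of Lemma~\ref{l.stein} and Lemma~\ref{l.rankone}}\label{s.lemmas}

\begin{proof}[Proof of Lemma~\ref{l.stein}]
Fix $i\ne j$ and write $\xi=\xi_{ij}=\sum_{l=1}^pt_l$, where $t_l=\sqrt p\,X_{il}X_{jl}=O_*(p^{-1/2})$. The variables $t_l^2-1/p$ are independent, centered and $O_*(1/p)$, so $\sum_lt_l^2=1+O_*(p^{-1/2})$. By Taylor's formula and \eqref{e.stein},
$$\sum_lt_l\,\psi(\xi-t_l)=\xi\psi(\xi)-\psi'(\xi)\sum_lt_l^2+O_*(p^{-1/2})=k(\xi)+O_*(p^{-1/2}).$$
Dividing by $\sqrt p$ gives $A=\sum_lB^{(l)}+S$, where $S$ has entries $O_*(1/p)$, and $B^{(l)}$ has zero diagonal and entries
$$B^{(l)}_{ij}=X_{il}X_{jl}\,\psi\big(\xi_{ij}-\sqrt p\,X_{il}X_{jl}\big)\qquad(i\ne j).$$
Note that $B^{(p)}=M_\psi$, and that $n^{-1}|\Tr(SG)|\le n^{-1}\|S\|_F\|G\|_F=O_*(n^{-1/2})$.

Permuting the $p$ coordinates preserves the law of the sample, leaves $G$ unchanged, and permutes the $B^{(l)}$. Hence $\E\Tr(B^{(l)}G)=\E\Tr(M_\psi G)$ for every $l$. The lemma follows by taking the expected normalized trace of $I+zG=AG$.
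\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.rankone}]
The real symmetric matrix $W=M_\phi-\bar\phi\,uu^T$ has entries $O_*(1/p)$. So $\|W\|=O_*(1)$, and it suffices to show that $\E\|W\|^4\to0$. We have
$$\E\|W\|^4\le\E\Tr W^4=\sum_{i_1,i_2,i_3,i_4}\E\big[W_{i_1i_2}W_{i_2i_3}W_{i_3i_4}W_{i_4i_1}\big].$$
The $O(n^3)$ terms with a repeated index contribute $O(1/n)$ in total. With $\phi_0=\phi-\bar\phi$, every other term equals
$$p^{-4}\,\E\big[\phi_0(\eta_{12})\phi_0(\eta_{23})\phi_0(\eta_{34})\phi_0(\eta_{41})\big].$$
By \eqref{e.clt} this expectation tends to $(\E\phi_0(N))^4=0$, which proves the first claim. The same computation, with the constant vector $p^{-1/2}\one$ in place of $u$ and the same $\eta_{ij}$, proves the second.
\end{proof}

\section{Concluding remarks}

For a fixed Lipschitz function $k$ with $\E k(N)=0$, two moments suffice. Suppose that $Z=Y/\sqrt p$, where $Y$ has a fixed law with mean $0$ and variance $1$. Choose a bounded function $Y'$ of $Y$ with mean $0$, variance $1$ and $\|Y-Y'\|_{L^2}\le\epsilon$. The corresponding inner products satisfy $\|\xi_p-\xi_p'\|_{L^2}\le2\epsilon$. If $h$ is a long enough partial sum of the Hermite series of $k$, then \eqref{e.clt} for $\xi'_p$ gives
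$$\limsup_{p\to\infty}\|k(\xi_p)-h(\xi_p')\|_{L^2}\le C\epsilon,$$
with $C$ depending only on $k$. Let $A'$ be built from $h$ and the bounded coordinates. Since \eqref{e.perturb} and \eqref{e.conc} need no moments, the rest of Section~\ref{s.main} applies with this $A'$. Thus $\rho_A$ converges almost surely to the law in Theorem~\ref{t.main}, with $a=\E[Nk(N)]$ and $\nu=\E[k(N)^2]$.

Like the argument of Do and Vu, the present one relies on the independence of the coordinates, here through the independence of $u$ and $A_0$. It therefore does not address the extension to dependent coordinates asked about at the end of \cite{DV}.

\end{document}
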